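\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathcal T}
\title{\textbf{An Exact Criterion for the Quenching of Inner Disk Torques Around Mini-Boson Stars}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A torque at the inner edge of a thin accretion disk can raise its radiative efficiency. It was recently argued, from one numerical background and one torque prescription, that a mini-boson star suppresses this effect. We determine analytically which stars do so. For every ground state, the Keplerian angular velocity decreases at all radii if and only if $2\sigma_0^2\le1-N_0^2/\omega^2$, where $\sigma_0$ is the central amplitude, $N_0$ the central lapse and $\omega$ the field frequency. Otherwise it peaks away from the centre. The inequality holds whenever $\sigma_0\le\sqrt3/4$, well beyond the end of the stable branch at $\sigma_0\simeq0.271$. We also prove that all circular orbits are stable in a parameter range containing that branch. Around such a star, a disk of finite mass admits no central torque under any time-dependent stress bounded by a multiple of its surface density. The time-integrated torque is $O(r^2)$, the time-integrated flux never exceeds the zero-torque Novikov--Thorne profile, and the efficiency never exceeds $1-N_0$. These bounds are sharp.
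\end{abstract}

\section{Introduction}

The standard theory of thin disks \cite{SS,NT,PT} fixes the emitted flux up to one constant, the torque at the inner edge. Around a black hole this edge is the innermost stable circular orbit (ISCO). Magnetic stresses can act across it and increase the luminosity \cite{Gammie,AK}. They also change the time evolution of the disk \cite{MB,NP}.

Mini-boson stars \cite{Kaup,RB,BW} have a regular centre, and thin disks around them have long been studied numerically \cite{Torres,Guzman}. The behaviour of the flow depends on the Keplerian angular velocity $\Omega(r)$. Olivares et al.\ \cite{Olivares} found in simulations that accretion stalls where $\Omega$ has an off-centre maximum and reaches the centre otherwise. They and Herdeiro et al.\ \cite{Herdeiro} observed numerically that, for a free scalar field, such a maximum occurs only on the unstable branch. Jaramillo et al.\ \cite{Jaramillo} recently reproduced this and simulated stalling around stable self-interacting stars. We know of no proof of the free-field observation, and of no exact condition for the maximum.

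Dutta \cite{Dutta} raised the question of the inner torque in this setting. For one numerically constructed star, he placed the disk edge at the maximum of $\Omega$ and took the specific torque to be $\alpha(H/r)^2L_{in}$, with $L_{in}$ the specific angular momentum there. The edge lay very close to the centre, so the torque was negligible. This leaves open which stars have a disk reaching the centre, and what happens to a torque that is not assumed proportional to $L_{in}$.

Here we answer both questions. Theorem~\ref{t1} decides, for every ground state, whether $\Omega$ is monotone, by one inequality at the centre. Theorem~\ref{t2} excludes an ISCO in a range containing the stable branch. Theorem~\ref{t3} proves quenching with no torque prescription, no inner boundary condition and no assumption of a steady state. The proofs use no numerical solutions. Published numerical values serve only to locate the stable branch.

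Section 2 describes the spacetime and Section 3 the disk equations. Section 4 states and proves the results, and Section 5 discusses their consequences.

\section{The Ground-State Mini-Boson Star Spacetime}

\subsection{Field Equations}

We measure lengths in units of the inverse boson mass and write the scalar field as $\sigma(r)e^{-i\omega t}/\sqrt{4\pi G}$, in the normalization of \cite{BW}. The metric is
\[
ds^2=-N^2dt^2+A^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\]
Put $w=\omega^2/N^2$ and $S=N/\sqrt A$. In units of $1/8\pi G$, the density and radial pressure are
\[
\rho=(w+1)\sigma^2+A\sigma'^2,\qquad p=(w-1)\sigma^2+A\sigma'^2 .
\]
The Einstein--Klein--Gordon equations are
\begin{equation}\label{ekg}
(rA)'=1-r^2\rho,\qquad \frac{2rAN'}{N}=1-A+r^2p,\qquad (r^2SA\sigma')'=-r^2S(w-1)\sigma .
\end{equation}

A \emph{ground state} is a solution on $[0,\infty)$ with a smooth centre, $A>0$, $\sigma>0$ and $0<\omega<1$, such that $N\to1$, $r(1-A)\to2M$ and $\sigma'/\sigma\to-\sqrt{1-\omega^2}$ at infinity. Bizo\'n and Wasserman proved that one exists for each $w(0)>1$ \cite[Theorem 2.1, Proposition 6.1]{BW}. We do not assume uniqueness. A subscript $0$ denotes a central value.

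Numerically, the stable branch runs from the Newtonian limit to the star of maximum mass. Along it \cite{GW,Seidel,SL},
\begin{equation}\label{branch}
\sigma_0\lesssim0.271,\qquad \omega\gtrsim0.853,\qquad N_0\gtrsim0.68 .
\end{equation}
The field equations of \cite{Dutta} use the amplitude $\sigma/\sqrt2$, so the star studied there has $\sigma_0\simeq0.071$.

\subsection{Dimensionless Variables}

A dot denotes $r\,d/dr$. Define
\[
u=\frac{\dot N}{N},\quad q=-\frac{\dot\sigma}{\sigma},\quad a=\frac{r^2w\sigma^2}{A},\quad b=\sigma^2q^2,\quad c=\frac{r^2\sigma^2}{A},\quad h=a+b,\quad \mu=\frac1A-1 .
\]
Then $r^2\rho/A=h+c$ and $r^2p/A=h-c$. The second equation in \eqref{ekg} says that $2u=\mu+h-c$. We set
\[
\xi=2u-h=\mu-c .
\]
Equations \eqref{ekg} give $\dot A=(\xi-h)A$, $\dot S=hS$, $\dot w=-2uw$, and
\begin{equation}\label{sys}
\begin{aligned}
\dot a&=2a(1-q-\xi), & \dot c&=2c(1-q-\xi+u),\\
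\dot q&=q^2-(1+\xi)q+(a-c)/\sigma^2, & \dot h&=2(a-b)-2\xi h-2qc,\\
\dot\xi&=(1+\xi)(h-\xi)+2(q-1)c, & \dot u&=2a-c-(1+\xi)u .
\end{aligned}
\end{equation}
The equations for $q$ and $u$ have the integrated forms
\begin{equation}\label{PQ}
P:=rSA\,\sigma q=\int_0^r r^2S(w-1)\sigma\,dr,\qquad
Q:=rSA\,u=\int_0^r r^2S(2w-1)\sigma^2\,dr .
\end{equation}
We will also use
\[
\beta=\frac{1-1/w}{\sigma^2}.
\]
Up to $O(r^4)$ at the centre, $a=w_0\sigma_0^2r^2$, $q=\beta_0a/3$, $u=(2a-c)/3$ and $\xi=(a-2c)/3$.

\subsection{Global Bounds}

\begin{lemma}\label{l1}
A ground state has $w_0>1$ and decreasing density. For $r>0$,
\[
q>0,\qquad u>2\sigma^2q,\qquad h>c,\qquad 3\xi\ge h-2c,\qquad h<12 .
\]
\end{lemma}

\begin{proof}
Where $w\ge1$ we have $h\ge c$, hence $u>0$ and $\dot w<0$. So $w-1$ changes sign at most once, from positive to negative. Since $P$ vanishes at $0$ and at $\infty$, it follows that $w_0>1$ and $P>0$. Thus $q>0$. Next,
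\[
(Q-2\sigma P)^{\boldsymbol\cdot}=r^3S\sigma^2+2q\sigma P>0,
\]
which gives $u>2\sigma^2q$.

From \eqref{sys}, $r^2\dot p/A=-2uh-4b<0$. Since $p\to0$, we have $p>0$, that is, $h>c$. The density $\rho=p+2\sigma^2$ decreases, so $1-A\ge r^2\rho/3$. This says $3\mu\ge h+c$, or $3\xi\ge h-2c$.

The last bound is a form of Buchdahl's inequality \cite{Buchdahl}. At a zero of $u-1-A^{-1/2}$ we have $u^2=4u-h+c$, and there
\[
(u-1-A^{-1/2})^{\boldsymbol\cdot}=2a-2c-h-3\xi\le-2b<0 .
\]
The function starts at $-2$, so it stays negative. Then $A^{-1}<1+2u<3+2A^{-1/2}$, so $\mu<8$ and $u<4$. Finally, $2h=(h+c)+(h-c)\le2\mu+2u<24$.
\end{proof}

\section{Thin Disk Kinematics and Stress Conditions}

\subsection{Circular Geodesics}

A circular geodesic is timelike when $u<1$. Its angular velocity, specific energy and specific angular momentum satisfy
\[
\Omega^2=\frac{N^2u}{r^2},\qquad E^2=\frac{N^2}{1-u},\qquad L^2=\frac{r^2u}{1-u},\qquad E'=\Omega L' .
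\]
It is stable when $L'>0$. At the centre, $\Omega_0^2=N_0^2(2w_0-1)\sigma_0^2/3$. The shear is measured by
\[
D=2u(1-u)-\dot u=u(3-h)-(2a-c),\qquad (\ln\Omega^2)^{\boldsymbol\cdot}=-D/u .
\]
Differentiating the second expression for $D$ with \eqref{sys} gives a linear equation,
\begin{equation}\label{D}
\dot D+(1+2u+2q-3h)D=2u\Psi,\qquad \Psi=(3-2u+\mu)q-2(1-u)h .
\end{equation}

\subsection{Conservation Laws and Admissible Torques}

Suppose that $\Omega'<0$ and $L'>0$ for all $r>0$. Let $m(t,r)\,dr$ be the rest mass of an annulus, $J$ the inward mass flux, $\T$ the torque and $\mathcal F$ the flux from one face. Write $\mathcal R=4\pi rS\mathcal F$. The thin-disk conservation laws are \cite{PT,EL,Balbus}
\[
\partial_tm=\partial_rJ,\qquad
L\,\partial_tm+\partial_r(\T-LJ)=-L\mathcal R,\qquad
E\,\partial_tm+\partial_r(\Omega\T-EJ)=-E\mathcal R .
\]
The luminosity at infinity is $\int E\mathcal R\,dr$. Put
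\[
\Gamma=E-\Omega L=N\sqrt{1-u},\qquad \ell(r)=\int_0^r\Gamma L'\,dr .
\]
Since $\Gamma'=-L\Omega'$, the function $\Gamma$ increases from $N_0$ to $1$. The function $\ell$ increases from $0$ to $\infty$. The conservation laws reduce to
\begin{equation}\label{disk}
\partial_tm=\partial_rJ,\qquad J=\partial_\ell(\Gamma\T),\qquad \mathcal R=-\Omega'\T/\Gamma .
\end{equation}
The steady zero-torque profile for unit accretion rate is therefore
\[
\mathcal F_{NT}=-\frac{\Omega'\ell}{4\pi rS\Gamma^2}.
\]

Let $\Sigma$ be the comoving surface density and $W$ the vertically integrated comoving shear stress. Then $m=2\pi rS\Sigma/\Gamma$ and $\T=rN\sqrt A\,(W/\Sigma)\,m$. We call the stress \emph{admissible} if, for some constant $K$,
\begin{equation}\label{adm}
0\le\T\le Krm .
\end{equation}
The lower bound says that $\mathcal F\ge0$. The upper bound holds whenever $W\le K\Sigma$. In a thin disk, whose energy is mostly rest mass, the dominant energy condition gives this with $K$ of order one. The stress may be magnetic, nonlinear, nonlocal or explicitly time dependent.

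\section{Orbital Structure and Torque Quenching}

\subsection{The Exact Criterion for a Kinematic Disk Boundary}

\begin{theorem}\label{t1}
A ground state has $\Omega'<0$ for all $r>0$ if and only if
\begin{equation}\label{crit}
2\sigma_0^2\le1-\frac{N_0^2}{\omega^2}.
\end{equation}
In that case all circular geodesics are timelike. Otherwise $\Omega$ increases near the centre and attains its maximum at a positive radius. Condition \eqref{crit} holds for every ground state with $\sigma_0\le\sqrt3/4$, and for none with $\sigma_0\ge1/\sqrt2$.
\end{theorem}

Condition \eqref{crit} reads $\beta_0\ge2$. The main step is to show that it implies $q\ge2a/3$ at all radii. Let $s_1=\sqrt3/4$, and let $r_1\ge0$ be the smallest radius with $\sigma\le s_1$. Beyond $r_1$ we use a maximum principle and the decay at infinity. Inside $r_1$ we integrate outward from the centre.

\begin{lemma}\label{l2}
Let $Z=\sigma q/a$. If $r_1=0$, or if $Z(r_1)\ge1/\sqrt{12}$, then $Z\ge1/\sqrt{12}$ on $[r_1,\infty)$. In particular, $q\ge2a/3$ there.
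\end{lemma}

\begin{proof}
The function $Z$ is smooth, even and positive, and $Z\to\infty$ at infinity. If the claim fails, $Z$ has a minimum below $1/\sqrt{12}$, either at a critical point with $r>r_1$ or at $r=r_1=0$. We show that any such point is a strict local maximum.

Put $v=\sigma^2q$, $z=(a-c)/v$ and $G=\dot Z/Z$. By \eqref{sys},
\[
G=z-3+2q+\xi,\qquad \dot q=q(G+2-2\xi-q),\qquad \dot z=z(q-G)-2uc/v .
\]
Hence
\begin{equation}\label{G}
\dot G=(3q-z)G+\mathcal E,\qquad \mathcal E=q(7-4q-5\xi)+\dot\xi-2uc/v .
\end{equation}
At the point in question set $\lambda=Z^{-2}=a^2/b$ and $\varepsilon=\sigma\sqrt\lambda=a/q$. Since $\lambda\ge12$ and $\sigma^2\le3/16$,
\begin{equation}\label{small}
\varepsilon\le\frac\lambda8,\qquad h\ge8v,\qquad
\mathcal C:=7-\tfrac23(\lambda+\varepsilon)+10\sigma^2\le-1-\tfrac{4}{\sqrt3}\sigma+10\sigma^2\le-\tfrac18 .
\end{equation}

\emph{The centre.} Here $z\to3$, so $y=c/a\to1-3\sigma^2/\varepsilon$. The central expansions give
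\[
\mathcal E/q\to7+\tfrac23\varepsilon(1-2y)-\tfrac23\lambda y(2-y)=\mathcal C .
\]
By \eqref{G}, $G=\mathcal Cq/5+O(r^4)$, which is negative for small $r>0$.

\emph{Positive radius.} We must show that $\mathcal E<0$ when $G=0$. In that case
\[
\Pi:=h-c=v(3-q-\xi)>0 .
\]
By Lemma~\ref{l1}, $\tau:=\xi+h/3-2\Pi/3\ge0$. Also put $\Lambda=h^2/b=\lambda+2a+b$. Inserting $\dot\xi$, $2u=\xi+h$ and $c=h-\Pi$ in \eqref{G} gives
\[
\mathcal E=7q-4q^2+(2-6q)\xi-2\xi^2+(2+q)h+2(1-q)\Pi-(\xi+h)h/v .
\]
The last product equals $\frac23q\Lambda+\frac23h(3-q-\xi)+\tau h/v$. Substituting $\xi=\tau+2\Pi/3-h/3$ in the term $(2-6q)\xi$, we obtain
\begin{equation}\label{E}
\mathcal E=\mathcal E_1+\left(\tfrac{10}3-6q\right)\Pi+2\xi\left(\tfrac h3-\xi\right)-\tau\left(\tfrac hv-2+6q\right),
\end{equation}
where $\mathcal E_1=7q-4q^2+\frac{11}3qh-\frac23h-\frac23q\Lambda$.

Suppose first that $q\le5/3$. Then $\mathcal E-\mathcal E_1-(\frac{10}3-6q)v(3-q)$ equals
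\[
\xi\left[\tfrac23h-\tfrac{10}3v+6qv\right]-2\xi^2-\tau\left(\tfrac hv-2+6q\right).
\]
Since $h\ge8v$ and $v\le5/16$, the square bracket lies between $0$ and $h/v-2+6q$. If $\xi>0$, then $\Pi<3v\le3h/8$, so $\tau>\xi$. The displayed expression is therefore nonpositive for either sign of $\xi$. Using $a=\varepsilon q$ and $b=\sigma^2q^2$, we get
\[
\mathcal E/q\le\mathcal C+q\left(\tfrac73\varepsilon-4-22\sigma^2\right)+9\sigma^2q^2 .
\]
At fixed $\lambda$ and $\sigma$ the right side is convex in $q$. It is negative at $q=0$ by \eqref{small}. At $q=5/3$ it equals
\[
\tfrac13-\tfrac23\lambda+\tfrac{29}9\varepsilon-\tfrac53\sigma^2\le\tfrac13-\tfrac{19}{72}\lambda<0 .
\]

Suppose next that $q\ge5/3$, and put $x=\xi+h/3=\tau+2\Pi/3\ge0$. The $\Pi$ and $\tau$ terms in \eqref{E} sum to at most $-4q\Pi-6q\tau=-6qx$. The remaining term is $-2x^2+2hx-4h^2/9$. Maximizing over $x\ge0$ gives
\begin{align*}
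\mathcal E&\le\mathcal E_1-\tfrac49h^2+\tfrac12(h-3q)_+^2\\
&=q\left(7+h-\tfrac23\Lambda\right)-\tfrac23h-\tfrac49(h-3q)^2+\tfrac12(h-3q)_+^2 .
\end{align*}
The last three terms sum to at most $h^2/18-2h/3$, which is negative because $h<12$. Moreover $a^2\ge12b>b^2$, so
\[
7+h-\tfrac23\Lambda\le-1-\tfrac13(a-b)<0 .
\]
Thus $\mathcal E<0$ in both cases. Finally, $q/a=Z/\sigma\ge1/(\sqrt{12}\,s_1)=2/3$.
\end{proof}

\begin{lemma}\label{l3}
If $\beta_0\ge2$ and $r_1>0$, then $q>2a/3$ on $(0,r_1]$.
\end{lemma}

\begin{proof}
Put $y=1/w=1-\beta\sigma^2$. The hypothesis gives $\sigma_0^2<1/2$. On $[s_1,1/\sqrt2)$ consider
\[
f(s)=\ln(1-2s^2)+\tfrac{13}4s .
\]
Direct evaluation gives $f''\le-14$, $0<f'(s_1)<1/2$ and
\[
f(s_1)-f(\tfrac12)=\ln\tfrac54-\tfrac{13}{16}(2-\sqrt3)>0.005 .
\]

\emph{Step 1: $\beta>1.96$ on $[0,r_1]$.} Take an initial subinterval on which $\beta\ge1.95$. There the ratio of the integrands in \eqref{PQ} is
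\[
\frac{\beta\sigma}{1+\beta\sigma^2}\ge\frac{1.95\,s_1}{1+1.95\,s_1^2}>\frac8{13}.
\]
So $\sigma q\ge8u/13$, and $\ln y+\frac{13}4\sigma$ is nonincreasing. Since $y_0\le1-2\sigma_0^2$, it follows that
\[
y\le(1-2\sigma^2)e^{d},\qquad d=f(\sigma_0)-f(\sigma).
\]
If $d\le0$, then $\beta\ge2$. If $d>0$, concavity gives
\begin{equation}\label{chain}
f(\sigma_0)>f(\sigma)\ge f(s_1)>f(\tfrac12),\qquad\text{hence}\quad\sigma_0<\tfrac12 .
\end{equation}
In this case $d\le f'(s_1)^2/28<1/112$ and $d\le(\sigma_0-\sigma)/2$. Therefore
\begin{equation}\label{loss}
2-\beta\le\tfrac{10}3(e^d-1)\le3.4\,d\le\min\{0.031,\ 1.7(\sigma_0-\sigma)\}.
\end{equation}
In both cases $\beta>1.96$. By continuity, all these estimates hold on $[0,r_1]$.

\emph{Step 2: $2-\beta<a$ on $(0,r_1]$.} Suppose that $2-\beta\ge a$ at some radius $r$. Then $y>1-2\sigma^2$, so $d>0$ and \eqref{chain} applies. We find
\[
\ln y_0\ge\ln y+\tfrac{13}4(\sigma-\sigma_0)>f(\tfrac12)-\tfrac{13}8=-\ln2 .
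\]
Thus $w_0<2$ and $\rho_0<3/4$. Since $y\le1-1.96s_1^2$ and $a\ge r^2\sigma^2/y$, we have $r^2\le3.4a<0.11$. Hence $A\ge1-r^2/4>0.97$ on $[0,r]$.

Because $S$ increases while $w$ and $\sigma$ decrease, \eqref{PQ} gives
\[
-\sigma'\le\frac{(w_0-1)\sigma_0r}{3A}\le\frac{r}{6A}.
\]
So $\sigma_0-\sigma\le r^2/11$. Now \eqref{loss} yields $2-\beta\le1.7\cdot3.4\,a/11<a$, a contradiction.

\emph{Step 3.} By \eqref{sys}, the function $Y=q/a-2/3$ satisfies
\[
\dot Y+(3-3q-\xi-2a)Y=\beta-2+\tfrac43a+\tfrac23\xi .
\]
Since $\beta>0$ we have $c<a$, so $\xi\ge-a/3$ by Lemma~\ref{l1}. By Step 2 the right side is positive. The integrating factor vanishes like $r^3$ at the centre, so $Y>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $\beta_0\ge2$. If $r_1>0$, Lemma~\ref{l3} gives $Z(r_1)>2s_1/3=1/\sqrt{12}$. Lemma~\ref{l2} therefore applies in every case, and $a\le3q/2$ at all radii. Lemma~\ref{l1} gives $b<uq/2$. As long as $u\le1$,
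\[
\Psi\ge q\left[3-2u+\mu-3(1-u)-u(1-u)\right]=q(\mu+u^2)>0 .
\]
Integrating \eqref{D} from the centre gives $D>0$ on this range. There $\dot u<2u(1-u)$, so $u$ cannot reach $1$ at a finite radius. Hence $u<1$ and $\Omega'<0$ for all $r>0$.

For any ground state, $\Psi=(\beta_0-2)a+O(r^4)$, so \eqref{D} gives $D=\frac25u\Psi+O(r^6)$. Thus
\begin{equation}\label{centre}
\Omega=\Omega_0\left[1-\tfrac1{10}(\beta_0-2)w_0\sigma_0^2r^2+O(r^4)\right].
\end{equation}
If $\beta_0<2$, then $\Omega$ initially increases. It tends to $0$ at infinity, so its maximum is at a positive radius.

If $\sigma_0\le s_1$, then $r_1=0$, and Lemma~\ref{l2} gives $\beta_0=3Z(0)/\sigma_0\ge\sqrt3/(2\sigma_0)\ge2$. If $\sigma_0^2\ge1/2$, then \eqref{crit} is impossible.
\end{proof}

\subsection{Absence of an ISCO}

\begin{theorem}\label{t2}
If a ground state satisfies \eqref{crit}, $N_0\ge2/3$ and $\omega\ge0.85$, then $L'>0$ for all $r>0$.
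\end{theorem}

By \eqref{branch} and Theorem~\ref{t1}, these hypotheses cover the whole stable branch.

\begin{proof}
Since $w>\omega^2>1/2$, the quantity $j=(2a-c)/u$ is positive. We have
\[
\left[N^2(1-u)\right]^{\boldsymbol\cdot}=N^2D>0,\qquad
\left[N^2(1+2u)\right]^{\boldsymbol\cdot}=2N^2u(j+h)>0 .
\]
Therefore $N^2(1-u)>4/9$ and $N^2(1+2u)<1$. Together these give $u<5/17$.

The derivative $L'$ has the sign of
\[
\kappa=4u(1-u)-D=u(j+h+1-4u),
\]
which is positive near the centre. Suppose that $\kappa$ has a first zero. There $u>1/4$ and $w>\omega^2(1+2u)>1$. Hence $c<uj$ and $j+c<j+h=4u-1$. By \eqref{D},
\[
0\ge\dot\kappa=2u\left[2(1-u)(1-2u+2j)-q(j+c)\right].
\]
It follows that
\begin{equation}\label{qlow}
q\ge2(1-u)\left[\frac{1-2u}{4u-1}+\frac2{1+u}\right].
\end{equation}
The right side decreases with $u$. It exceeds $10$ for $u\le0.27$ and exceeds $5.4$ for $u\le5/17$.

Now follow the solution outward until $w=1$. On this interval $\dot q\ge q(q-1-2u)$, so $q$ remains above $5.4$. Put
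\[
\chi=\frac{1-N^2}{N^2q},\qquad \vartheta=\frac{2uN^2}{1-N^2}<1 .
\]
The inequality for $\dot q$ gives $(\chi-\ln w)^{\boldsymbol\cdot}\le-(1-\vartheta)(q-1)\chi<0$. Since $\chi-\ln w>0$ where $w=1$, it is also positive at the zero of $\kappa$. With $s=N^{-2}\in(1+2u,9/4)$, this means
\[
q<\frac{s-1}{\ln(0.7225\,s)} .
\]
The right side decreases on $[3/2,9/4]$. It is below $6.3$ throughout, and below $5.1$ when $u\ge0.27$. This contradicts \eqref{qlow}.
\end{proof}

\subsection{Quenching of Arbitrary Admissible Stresses}

The next proof uses the Green's function method familiar from Newtonian disks \cite{LBP}. The absence of a free boundary condition resembles that for singular diffusions \cite{Feller}, but we do not need a linear stress law.

\begin{theorem}\label{t3}
Let the star satisfy $\Omega'<0$ and $L'>0$, as every star in Theorem~\ref{t2} does. Consider a classical solution of \eqref{disk} on $t\ge0$, $r>0$, with $m\ge0$, an admissible stress, and total mass bounded on finite time intervals. Impose no boundary conditions. Define
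\[
B(t,r)=\int_0^\infty\min\{\ell(r),\ell(s)\}\,m(t,s)\,ds .
\]
Then, for $t_1<t_2$,
\begin{equation}\label{green}
\Gamma(r)\int_{t_1}^{t_2}\T(t,r)\,dt=B(t_1,r)-B(t_2,r).
\end{equation}
If $\mathcal M$ is the initial disk mass, then
\begin{align}
\int_0^\infty\T\,dt&\le\mathcal M\,L(r)\le\mathcal M\,\frac{\Omega_0}{N_0}\,r^2,\label{b1}\\
\int_0^\infty\mathcal F\,dt&\le\mathcal M\,\mathcal F_{NT}(r),\label{b2}\\
\int_0^\infty\!\!\int_0^\infty E\mathcal R\,dr\,dt&\le\int_0^\infty(E-N_0)\,m(0,r)\,dr\le(1-N_0)\mathcal M .\label{b3}
\end{align}
If also $\T\ge k(r)m$ for some continuous $k>0$, then $B(t,r)\to0$ as $t\to\infty$. The time-integrated torque and flux are then independent of the stress law at every radius.
\end{theorem}

\begin{proof}
Let $F$ be the left side of \eqref{green}, regarded as a function of $\ell$, and write $n\,d\ell=m\,dr$. By \eqref{disk},
\[
F_{\ell\ell}=n(t_2,\cdot)-n(t_1,\cdot),
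\]
which is integrable on $(0,\infty)$. Hence $F$ has a limit at $\ell=0$, and $F_\ell$ has a limit at infinity. By \eqref{adm},
\[
\int_0^\infty|F|\,\frac{dr}r\le K\int_{t_1}^{t_2}\!\!\int_0^\infty m\,dr\,dt<\infty .
\]
Both limits must therefore vanish. Integrating twice gives \eqref{green}.

Now $B(t_2,r)\ge0$ and $B(0,r)\le\mathcal M\ell(r)$, which gives \eqref{b2}. Since $\Gamma$ increases, $\ell\le\Gamma L$. Also $L=r^2\Omega/\Gamma\le r^2\Omega_0/N_0$. This proves \eqref{b1}. Next, $(\Omega/\Gamma)'=\Omega'E/\Gamma^2$, so integration by parts gives
\[
\int_0^\infty\frac{-\Omega'E}{\Gamma^2}\min\{\ell(r),\ell(s)\}\,dr=\int_0^s\Omega L'\,dr=E(s)-N_0 .
\]
As $E$ increases to $1$, this proves \eqref{b3}.

Finally, suppose that $\T\ge km$, and fix $0<r_-<r<r_+$. By \eqref{green}, the mass in $[r_-,r_+]$ is integrable in time. It therefore tends to zero along a sequence of times going to infinity. The function $B$ is nonincreasing in $t$, so
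\[
B(t,r)\le B(0,r_-)+\ell(r)\int_{r_-}^{r_+}m(t,s)\,ds+\frac{\ell(r)}{\ell(r_+)}B(0,r_+).
\]
The first term vanishes as $r_-\to0$. The last vanishes as $r_+\to\infty$, by dominated convergence. Thus $B(t,r)\to0$.
\end{proof}

When $B\to0$, the first inequality in \eqref{b3} is an equality. So is \eqref{b2} at every radius inside the initial disk. At those radii the ratio of the two ends of \eqref{b1} tends to $1$ as $r\to0$. The efficiency approaches $1-N_0$ for matter supplied from large radii. All three bounds are therefore sharp.

\subsection{Steady Disks, Frame Dragging and Limits of the Result}

For a steady disk with inner edge $r_{in}\ge0$, accretion rate $J\ge0$ and edge torque $\T_{in}\ge0$, equation \eqref{disk} gives
\[
\Gamma\T=J(\ell-\ell_{in})+\Gamma_{in}\T_{in}.
\]
Its luminosity is $J(1-E_{in})+\Omega_{in}\T_{in}$. Since $\T\ge N_0\T_{in}$, admissibility implies
\[
\T_{in}\le\frac{K\mathcal M_R}{N_0\ln(R/r_{in})},
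\]
where $\mathcal M_R$ is the mass between $r_{in}$ and $R$. A disk that reaches the centre with finite $\mathcal M_R$ therefore has zero torque there. By \eqref{centre}, its central flux is
\[
\mathcal F=\frac{J\,\Omega_0^2(\beta_0-2)w_0\sigma_0^2}{20\pi N_0^3}\,r^2+O(r^4).
\]

These formulas correct two points in \cite{Dutta}. Near the centre $L$ scales as $r^2$, not as $r^{3/2}$. Also, geometry alone does not prevent a central torque from doing work: the solution with $J=0$ and constant $\Gamma\T$ radiates the power $\Omega_0\T(0)$. It is excluded by finite mass together with \eqref{adm}, so the stress bound cannot simply be dropped.

The quenching survives weak frame dragging when $\beta_0>2$, as on the stable branch. Replace $d\varphi$ by $d\varphi-\epsilon\varpi(r)\,dt$, where $\varpi$ is smooth and even and $\varpi^{(i)}=O(r^{-3-i})$ at infinity for $i\le2$. The perturbed angular velocity is $\epsilon\varpi+X$, where
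\[
X^2-\epsilon r\varpi'X=\Omega^2,
\]
and the perturbed angular momentum is $r^2X/\sqrt{N^2-r^2X^2}$. In the static star, $-\Omega'$ is comparable to $r$ near the centre and to $r^{-5/2}$ at infinity. Also $\sup u<1$, and $\dot L/L$ is bounded away from zero. Hence $\Omega'$ and $L'$ change by uniform factors $1+O(\epsilon)$. For small $\epsilon$ the proof of Theorem~\ref{t3} is unchanged, with $\sup X$ in place of $\Omega_0$ in \eqref{b1}.

We do not claim that the spin $0.4$ used in \cite{Dutta} is small enough for this argument. Genuinely rotating boson stars are not slow perturbations of spherical ones \cite{KKF} and are not covered. Our disk statements also concern the thin-disk equations only. Near the centre a real flow becomes thick and pressure supported \cite{Olivares}, and radiation from the matter accumulated there is not included.

\section{Conclusions and Phenomenological Implications}

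The inequality $2\sigma_0^2\le1-N_0^2/\omega^2$ divides the ground states into two classes. If it fails, $\Omega$ peaks away from the centre. A disk ending on a timelike orbit at that peak has $L_{in}>0$, and the torque $\alpha(H/r)^2L_{in}$ is not quenched. The absence of a horizon is therefore not sufficient for quenching.

If the inequality holds, there is no peak at any positive radius. This is so for every amplitude up to $\sqrt3/4$, which proves the numerical observation of \cite{Olivares,Herdeiro,Jaramillo} that stable mini-boson stars lack the maximum responsible for stalled accretion.

Around these stable stars the inner torque is not a free parameter of the thin-disk model. The time-integrated emission of a draining disk is fixed by the metric and the initial mass distribution. Around a black hole, by contrast, stress at the ISCO can raise the emission above the zero-torque profile.

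\end{document}
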